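\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}
\title{Exact high-frequency dynamics and recurrants of the one-dimensional
random transverse Ising model with next-nearest-neighbor interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random transverse Ising chain with nearest-neighbor couplings $J_i$ and
next-nearest-neighbor couplings $K_i=\alpha J_i$ is studied rigorously at
infinite temperature, for every $\alpha>0$. For bounded nonnegative couplings,
including the pure and bimodal cases, the spectral weight above the frequency
$\omega$ is $\exp[-(2/w+o(1))\,\omega\ln\omega]$, where $w$ is the energy
bandwidth per site of the chain with the largest allowed couplings. For
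Gaussian disorder it is $\exp[-(2/\kappa+o(1))\,\omega\sqrt{\ln\omega}]$, with
$\kappa$ given in closed form. We also determine the growth of the recurrants
(squared Lanczos coefficients). Along a set of indices of density one,
$\Delta_n\sim(\pi wn/4\ln n)^2$ for box disorder and
$\Delta_n\sim(\pi\kappa n/4)^2/\ln n$ for Gaussian disorder. The first law is
the one-dimensional operator growth hypothesis with its exact constant. The
second is faster than bounded couplings allow.
\end{abstract}
\maketitle

\section{Introduction}

Time-dependent correlations of quantum spin chains are known exactly in few
cases, mostly those that reduce to free fermions. Other chains are often treated
by the method of recurrence relations \cite{Lee,VM}, in which a few recurrants
$\Delta_n$ are computed and the rest are extrapolated. This was done for the
random transverse Ising model (RTIM) with bimodal \cite{FB} and Gaussian
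\cite{Liu} disorder. Yuan, Kong, Liu and Xu \cite{Yuan} added
next-nearest-neighbor (NNN) couplings $K_i$ to the nearest-neighbor (NN)
couplings $J_i$. From eight recurrants and the extrapolation
$\Delta_n\propto n$, they concluded that NNN couplings strengthen the central
peak and have little effect when $K_i<J_i/2$.

The true growth of $\Delta_n$ is the subject of the hypothesis of Parker
\textit{et al.} \cite{Parker}, by which $\sqrt{\Delta_n}$ is asymptotically
proportional to $n/\ln n$ in generic chains. For bounded couplings the moments
obey $\mu_{2n}^{1/2n}=O(n/\ln n)$ \cite{Araki,Bouch,Parker,AD}. The work closest
to ours is that of Cao \cite{Cao}, who found that Ising Liouvillians can have
nonnegative matrix elements. He deduced a lower bound of the same order for the
mixed-field chain, but his upper and lower constants differ, and he left the
exact constant open. The moments have since been sampled numerically \cite{De}
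and resolved by operator length \cite{Sirker}. The lower bounds of
Refs.~\cite{Cao,Sirker} need sign conditions on the couplings, which Gaussian
disorder violates. They also concern moments only. Moment asymptotics do not
determine the growth of the recurrants, and the lack of rigorous methods for the
latter is noted in Ref.~\cite{Cao26}.

Here we find the exact asymptotics of the moments and of the spectral tail,
constants included, for all four types of disorder considered in
Ref.~\cite{Yuan} and for the pure chain. The argument also gives the constant
left open in Ref.~\cite{Cao}. For Gaussian and box disorder we obtain the
asymptotics of the recurrants themselves, outside a set of indices of density
zero. We know of no earlier result of this kind for a nonintegrable spin chain.
The main new step is a sharp estimate of the matrix element of one spin between
the lowest and the highest state of a finite segment.

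Section~\ref{method} defines the model and proves the general estimates.
Bounded disorder is treated in Sec.~\ref{bounded} and Gaussian disorder in
Sec.~\ref{gauss}. Section~\ref{end} summarizes the results and their limits.

\section{Model and method\label{method}}

Write $X_i=\sigma_i^x$ and $Z_i=\sigma_i^z$. The Hamiltonian is
\begin{equation}
H=-\frac12\sum_i\left(J_iX_iX_{i+1}+K_iX_iX_{i+2}+B_iZ_i\right),
\qquad K_i=\alpha J_i,\quad\alpha>0. \label{H}
\end{equation}
The bonds $J_i$ and the fields $B_i$, both called couplings, form two
independent families of independent, identically distributed variables. Either
family may be constant. Let $LA=[H,A]$, let $\langle\cdot\rangle$ be the
normalized trace, and put $\|A\|^2=\langle AA^\dagger\rangle$. With a bar for
the disorder average, the correlation function is
\[
C(t)=\overline{\langle X_0(t)X_0\rangle}=\int e^{i\omega t}\,d\Phi(\omega).
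\]
Here $\Phi$ is an even probability measure, which is not assumed to have a
density. For a real polynomial $P$,
\[
\|P\|_\Phi^2\equiv\int P^2\,d\Phi=\overline{\|P(L)X_0\|^2},\qquad
\mu_{2n}=\overline{\|L^nX_0\|^2}.
\]
These quantities involve only $O(\deg P)$ sites, so we work on the infinite
chain. The bounds below give $\mu_{2n}^{1/2n}=O(n)$. By Carleman's criterion,
the finite-volume measures therefore converge to a unique $\Phi$.

The recurrants are defined by $f_0=X_0$, $f_{-1}=0$ and the orthogonality, in
the averaged inner product, of the vectors $f_{n+1}=iLf_n+\Delta_nf_{n-1}$.
Equivalently, the orthonormal polynomials of $\Phi$ satisfy
$\omega p_n=\sqrt{\Delta_{n+1}}\,p_{n+1}+\sqrt{\Delta_n}\,p_{n-1}$, and
\begin{equation}
F_n\equiv(\Delta_1\cdots\Delta_n)^{1/2}
=\min\{\|P\|_\Phi:\ P\text{ monic of degree }n\}. \label{F}
\end{equation}

Our results have a common form. For a scale $\Omega_n=\lambda n/(\ln n)^\beta$
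with $\lambda,\beta>0$, the \emph{moment law} is the pair of statements
\begin{equation}
\mu_{2n}^{1/2n}\sim\frac{\Omega_n}{e},\qquad
-\ln\Phi([\omega,\infty))\sim\frac2\lambda\,\omega(\ln\omega)^\beta, \label{M}
\end{equation}
and the \emph{recurrant law} is the pair
\begin{equation}
F_n^{1/n}\sim\frac{\pi\Omega_n}{4e},\qquad
\Delta_n\sim\Big(\frac{\pi\Omega_n}{4}\Big)^2
\ \text{along a set of $n$ of density one}. \label{R}
\end{equation}
The sign $\sim$ always means that the ratio tends to one.

We use the orthonormal basis of strings
$\prod_i(-Z_i)^{b_i}\prod_iX_i^{a_i}$ with $a_i,b_i\in\{0,1\}$. It is useful to
allow an extra term $-\frac12\sum_ih_iX_i$ in $H$. Direct commutation shows that
$L$ acts on a string as the sum of the following moves:
\begin{enumerate}
\item[(i)] if $a_i=1$, flip $b_i$, with amplitude $B_i$;
\item[(ii)] if $b_i\ne b_j$ on a NN or NNN bond $ij$, flip $a_i$ and $a_j$, with
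the coupling of that bond as amplitude;
\item[(iii)] if $b_i=1$, flip $a_i$, with amplitude $h_i$.
\end{enumerate}
For nonnegative couplings, $L$ is thus a symmetric matrix with nonnegative
entries. This is Cao's observation \cite{Cao}.

For an interval $I$, let $H_I$ consist of the terms supported in $I$. Let $W_I$
be its \emph{bandwidth}, the largest minus the smallest eigenvalue, which is the
norm of $L_I=[H_I,\cdot\,]$. For $I\subset I'$, $H_I$ is a normalized partial
trace of $H_{I'}$, so $W_I\le W_{I'}$. For nonnegative couplings, both $W_I$ and
$\|L^nX_0\|$ are nondecreasing in every coupling.

Our upper bound separates boundary steps from bulk steps, as in
Refs.~\cite{Araki,Bouch,AD}. It is sharp because the bulk steps are bounded
together, by $W_I$.

\begin{lemma}\label{up}
For couplings of any sign and $n\ge1$,
\[
\|L^nX_0\|\le\sum_{k=1}^n\binom nk\Big(\frac{10}{k}\Big)^k
\max_{I\ni0,\ |I|=k+2}W_I^{\,n}.
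\]
\end{lemma}

\begin{pf}
Let $\mathcal V_I$ be spanned by the strings supported in $I$ that have $b=0$ at
both end sites. The first step gives $LX_0\in\mathcal V_{[-1,1]}$, of norm
$|B_0|$. Let $|I|\ge3$ and let $i$ be the right end of $I$. Only two moves leave
$\mathcal V_I$ on the right: the field at $i$ and the bond $(i-1,i+1)$. Their
sum maps into $\mathcal V_{I\cup\{i+1\}}$ and has norm at most
$|B_i|+|K_{i-1}|$. The left end is similar. The rest of $L$ is the compression
of $L_I$ to $\mathcal V_I$, of norm at most $W_I$.

Expand $L^nX_0$ accordingly. At most $\binom nk2^k$ terms have $k$ enlarging
steps, counting the first, and their final interval $I$ has $k+2$ sites.
Different enlarging steps use different coefficients of $H_I$.

The moduli of all the $B_i,J_i,K_i$ in $H_I$ sum to at most $5W_I$. Indeed,
these terms split into five families with disjoint supports within each family:
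one of fields, two of NN bonds and two of NNN bonds. For a family
$-\frac12\sum c_jO_j$, the two density matrices proportional to
$\prod_j(1\pm\operatorname{sgn}(c_j)O_j)$ differ in energy by $\sum|c_j|$.

By the inequality of arithmetic and geometric means, the enlarging steps
contribute at most $(5W_I/k)^k$. The other steps contribute at most $W_I^{n-k}$.
\end{pf}

To evaluate the sum we use, for fixed $\theta,A,c,\beta>0$,
\begin{equation}
\binom nk\le\frac{(1+\theta)^n}{\theta^{k}},\qquad
\max_{k\ge1}\Big(\frac Ak\Big)^k(k+c)^{\beta n}
\le\Big[\frac{(1+o(1))\beta n}{e\ln n}\Big]^{\beta n}. \label{max}
\end{equation}
The second bound is clear for $k\le n/\ln^2n$. For larger $k$ we have
$(A/k)^k\le e^{-sk}$ with $s=(1-o(1))\ln n$, and
$k^{\beta n}e^{-sk}\le(\beta n/es)^{\beta n}$.

The next lemma shows that $X_0$ reaches the highest frequency of a segment with
the largest amplitude that Lemma~\ref{up} permits.

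\begin{lemma}\label{low}
Consider an open chain $\Lambda=\{0,\dots,2m\}$ of $\ell=2m+1$ sites, with
bandwidth $W$ and all $J_i,K_i,B_i,h_i$ in $[0,R]$. Suppose that $B_i\ge c$ for
all $i$ and $J_{2j},K_{2j}\ge c$ for $0\le j<m$, where $0<c\le1\le R$. Then for
every polynomial $P$,
\[
\|P(L)X_0\|\ge|P(W)|\,\ell^{-\ell}e^{-AR\ell},
\]
where $A$ depends only on $c$.
\end{lemma}

\begin{pf}
Work in the eigenbasis of the $X_i$, where $Z_i$ flips spin $i$. Then $-H=D+T$,
with $D$ diagonal, $|D|\le3R\ell/2$, and $T=\frac12\sum B_iZ_i$ nonnegative and
irreducible. For $X_\Lambda=\prod_{i\in\Lambda}X_i$ we have
$X_\Lambda HX_\Lambda=-D+T$. By the Perron--Frobenius theorem, the lowest and
highest states of $H$ are unique. They equal $\psi$ and $X_\Lambda\varphi$,
where $\psi$ and $\varphi$ are unit vectors with positive entries.

Entrywise, $e^{D+T}\ge e^{-3R\ell/2}e^T\ge e^{-3R\ell/2}(c/2)^\ell$. Moreover
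$\psi=e^{E_0}e^{D+T}\psi$ with ground energy $E_0\ge-2R\ell$, and the entries of
a positive unit vector sum to at least one. Hence
\[
\langle\psi|\varphi\rangle\ge\min\psi\ge e^{-7R\ell/2}(c/2)^\ell .
\]

The operator $V=2^{\ell/2}X_\Lambda|\varphi\rangle\langle\psi|$ has norm one and
belongs to the largest eigenvalue $W$ of $L$, which is simple. Its component
along the string $X_\Lambda$ is
$v(X_\Lambda)=2^{-\ell/2}\langle\psi|\varphi\rangle>0$. Since $L$ is nonnegative
in the string basis, all components of $V$ are nonnegative. Therefore
\begin{equation}
W^{4m}v(X_0)\ge(L^{4m})_{X_0,X_\Lambda}\,v(X_\Lambda). \label{PF}
\end{equation}

We now count paths from $X_0$ to $X_\Lambda$. Apply in turn the field at $0$,
the bond $(0,2)$, the field at $2$, the bond $(2,4)$, and so on. After $2m$
moves, $b=1$ exactly at $0,2,\dots,2m-2$, and $a=1$ only at $2m$. Next, for each
$j<m$, apply the bond $(2j,2j+1)$ and later the field at $2j$. This produces
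$X_\Lambda$. These $m$ pairs of moves act on disjoint sites and can be
interleaved in $(2m)!/2^m$ ways, so
\[
(L^{4m})_{X_0,X_\Lambda}\ge c^{4m}(2m)!/2^m .
\]
With $W\le4R\ell$, Eq.~(\ref{PF}) gives $v(X_0)\ge\ell^{-\ell}e^{-AR\ell}$.
Finally, $\|P(L)X_0\|\ge|P(W)|\,v(X_0)$.
\end{pf}

Continuous disorder lets us transfer this bound to the infinite chain for every
$P$. Suppose each random family is Gaussian or uniform on an interval starting
at zero, and each constant family is positive. We assign values to finitely many
random couplings so as to isolate $\Lambda$.
\begin{itemize}
\item If the bonds are random, set $J_{-2}=J_{-1}=J_{\ell-2}=J_{\ell-1}=0$. This
disconnects $\Lambda$.
\item If only the fields are random, set $B_{-2}=B_{-1}=B_\ell=B_{\ell+1}=0$.
The $X_i$ on these four sites are then conserved. In the sector where all four
equal $1$, which has weight $1/16$, they act on $\Lambda$ as boundary fields
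$h_i\ge0$.
\end{itemize}
Give the remaining random couplings in $\Lambda$ values in their supports such
that the resulting open chain satisfies Lemma~\ref{low}, with $c$ fixed. Call
its bandwidth $W'$. Let $g$ be the vector of all assigned Gaussian values, each
measured from its mean in units of the standard deviation, with $g=0$ if there
are none.

\begin{lemma}\label{cut}
If $\ell=O(n/\ln n)$, then uniformly over polynomials of degree at most $n$,
\[
\|P\|_\Phi\ge|P(W')|\,\ell^{-\ell}
\exp\left[-\tfrac14|g|^2-AR\ell-o(n)\right].
\]
\end{lemma}

\begin{pf}
Fix the unassigned couplings. Then $Q=P(L)X_0$ is an operator-valued polynomial
of total degree at most $n$ in the $O(\ell)$ variables to be assigned. Expand it
in products of the orthonormal polynomials $\phi_k$ of their distributions. At
the assigned point $y$, the Cauchy--Schwarz inequality gives, for $0<r<1$,
\[
\|Q(y)\|^2\le\overline{\|Q\|^2}\;r^{-n}\prod_i\sum_{k\ge0}r^k\phi_k(y_i)^2,
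\]
where the average is over those variables. For a uniform variable,
$\phi_k^2\le2k+1$, so the sum is at most a constant $A_r$. For a Gaussian
variable, Mehler's formula evaluates it as
$(1-r^2)^{-1/2}e^{rg_i^2/(1+r)}\le A_re^{g_i^2/2}$. Since $\ell=o(n)$, letting
$r\to1$ slowly makes $r^{-n}A_r^{O(\ell)}=e^{o(n)}$. By Lemma~\ref{low},
$\|Q(y)\|\ge\frac14|P(W')|\ell^{-\ell}e^{-AR\ell}$ for all values of the
unassigned couplings. Averaging over them completes the proof.
\end{pf}

The last lemma turns such bounds into the two laws. It uses a theorem of Mhaskar
and Saff for the weight $e^{-|x|}$ \cite{MS,ST}. Put
\[
|P|_n=\max_{|x|\le\pi/2}|P(x\Omega_n)|e^{-n|x|},\qquad
\gamma(x)=\frac2\pi\int_{\pi/2}^{\max(|x|,\pi/2)}\arccos\frac{\pi}{2t}\,dt .
\]
The theorem states that, for $\deg P\le n$ and all real $x$,
\begin{equation}
|P(x\Omega_n)|\le|P|_n\,e^{n(|x|-\gamma(x))}, \label{MS}
\end{equation}
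and that the minimum of $|P|_n$ over monic $P$ of degree $n$ is
$(\pi\Omega_n/4e)^ne^{o(n)}$. Note that $\gamma(x)>0$ for $|x|>\pi/2$ and that
$\gamma(x)/|x|\to1$ at infinity.

\begin{lemma}\label{laws}
Assume $\limsup\mu_{2n}^{1/2n}/\Omega_n\le1/e$.

(a) If also $\liminf\mu_{2n}^{1/2n}/\Omega_n\ge1/e$, the moment law holds.

(b) Suppose that for every $\delta>0$, uniformly in $\delta\le x\le2$ and
$\deg P\le n$,
\begin{equation}
\|P\|_\Phi\ge|P(x\Omega_n)|\,e^{-nx-o(n)}. \label{point}
\end{equation}
Then both laws hold, and $\sqrt{\Delta_n}\le(\pi/2+o(1))\Omega_n$ with no
exceptional indices.
\end{lemma}

\begin{pf}
Put $\xi=|\omega|/\Omega_n$. For $k=\lceil nx\rceil$ we have
$\Omega_k\le(1+o(1))x\Omega_n$, uniformly in $x\ge\delta$. Markov's inequality
with $\mu_{2k}$ gives the first of the bounds
\begin{equation}
\Phi(\xi\ge x)\le e^{-2nx(1-o(1))},\qquad
\int e^{2\theta n\xi}\,d\Phi\le e^{o(n)}\quad(0<\theta<1\text{ fixed}).
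\label{tail}
\end{equation}
The second follows by integration, since $\delta$ is arbitrary.

(a) By assumption, $\int\xi^{2n}d\Phi=e^{-2n+o(n)}$. Given $0<\eta<1$, there are
$\theta<1$ and $c>0$ with $\ln\xi\le\theta\xi-1-c$ for $|\xi-1|\ge\eta$. By
Eq.~(\ref{tail}) this region is negligible in the integral, so
\[
\Phi(\xi\ge1-\eta)\ge(1+\eta)^{-2n}e^{-2n-o(n)}.
\]
On the other hand, $\Phi(\xi\ge1)\le e^{-2n+o(n)}$. Now
$\Omega_{n+1}\sim\Omega_n$, and $\omega\sim\Omega_n$ means
$n\sim\omega(\ln\omega)^\beta/\lambda$. Letting $\eta\to0$ gives the tail in
Eq.~(\ref{M}).

(b) Taking $P=\omega^n$ and $x=1$ verifies the hypothesis of (a). Since $\Phi$
is even, Eq.~(\ref{point}) also bounds $P(-x\Omega_n)$. By the Remez inequality,
the maximum of $|P(x\Omega_n)|$ on $|x|\le\delta$ is at most
$e^{O(\delta^{1/4})n}$ times its maximum on $\delta\le|x|\le\sqrt\delta$.
Letting $\delta\to0$ gives $|P|_n\le e^{o(n)}\|P\|_\Phi$.

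Conversely, for each $\eta>0$ there is $\theta<1$ with
$|x|-\gamma(x)\le\theta|x|+\eta$ for all $x$. So Eqs.~(\ref{MS}) and
(\ref{tail}) give $\|P\|_\Phi\le e^{o(n)}|P|_n$. The two norms agree up to
$e^{o(n)}$, and Eq.~(\ref{F}) yields the law for $F_n$.

For $|x|\ge\pi/2+\eta$ we have $\gamma(x)\ge2c|x|$ with some $0<c<1$. Hence
\[
\int_{\xi\ge\pi/2+\eta}\xi^2P^2\,d\Phi\le|P|_n^2\int_{\xi\ge\pi/2}
\xi^2e^{-2cn\xi}\,e^{2(1-c)n\xi}\,d\Phi=o(1)\|P\|_\Phi^2,
\]
and therefore
\begin{equation}
\|\omega P\|_\Phi\le(\pi/2+o(1))\,\Omega_n\|P\|_\Phi\qquad(\deg P\le n).
\label{jac}
\end{equation}
The choice $P=p_n$ gives the stated bound on $\Delta_n$.

We finish by comparing arithmetic and geometric means, following an idea that
Simon \cite{Simon} used for compactly supported measures. Let
$m=\lfloor(1-\eta)n\rfloor$, and put $r_k=4\sqrt{\Delta_k}/\pi\Omega_n$ for
$m<k\le n$. For $P=p_m+\dots+p_n$ we have
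$\int\omega P^2d\Phi=2\sum_{m<k\le n}\sqrt{\Delta_k}$. By Eq.~(\ref{jac}), the
mean of the $r_k$ is at most $1+o(1)$. The law for $F_n$ and $F_m$ gives
$\prod r_k=e^{o(n)}\prod(k/n)$, so the mean of $\ln r_k$ is at least
$\ln(1-\eta)-o(1)$.

The mean of the nonnegative numbers $r_k-1-\ln r_k$ is thus $O(\eta)+o(1)$. For
$\eta\ll\varepsilon<1$, the inequality
$|4\sqrt{\Delta_k}/\pi\Omega_k-1|>\varepsilon$ can then hold only for a fraction
$O(\eta/\varepsilon^2)+o(1)$ of the window. Cover the integers by such windows
and let $\eta\to0$. These indices have density zero for each $\varepsilon$, and
a diagonal choice of $\varepsilon\to0$ gives Eq.~(\ref{R}).
\end{pf}

The factor $\pi/4$ is the one known for smooth exponential weights \cite{LMS}.
Here Eq.~(\ref{point}) takes the place of smoothness.

\section{Dynamics for bimodal and other bounded disorder\label{bounded}}

Let the couplings be nonnegative and bounded, and let $J,B>0$ be the largest
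points of their supports. Denote by $W_\ell$ the bandwidth of the pure open
chain of $\ell$ sites with couplings $J,\alpha J,B$. Cutting the chain removes
three bonds, so monotonicity gives
$0\le W_{\ell+\ell'}-W_\ell-W_{\ell'}\le(1+2\alpha)J$. By Fekete's lemma,
\begin{equation}
w=\lim_{\ell\to\infty}W_\ell/\ell\quad\text{exists, and}\quad
w\ell-(1+2\alpha)J\le W_\ell\le w\ell. \label{w}
\end{equation}

At zero field the bandwidth is explicit. The energies of two configurations
$\tau,\tau'$ of the $X_i$ differ by $\sum J_iu_i$, where
\begin{equation}
u_i=\tfrac12\left[\tau_i\tau_{i+1}-\tau_i'\tau_{i+1}'
+\alpha(\tau_i\tau_{i+2}-\tau_i'\tau_{i+2}')\right]. \label{u}
\end{equation}
(The $\alpha$ term is absent for the last bond.) Let $d_i=1$ if
$\tau_i\tau_{i+1}\ne\tau_i'\tau_{i+1}'$ and $d_i=0$ otherwise. For
$d_id_{i+1}=00,11,10,01$, the modulus $|u_i|$ is at most $0,1,1+\alpha,\alpha$,
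respectively. When $\tau\equiv1$, $u_i$ equals these values and every sequence
$d$ can occur. The numbers of pairs $10$ and $01$ differ by at most one. Up to
$O(1)$, each of $\sum u_i$ and $\sum u_i^2$ is therefore maximized by one of the
two patterns
\begin{equation}
u=(1,1,1,1,\dots),\qquad u=(1+\alpha,\alpha,1+\alpha,\alpha,\dots). \label{pat}
\end{equation}
The zero-field bandwidth per site is thus $w_0=J\max(1,\frac12+\alpha)$, and
\begin{equation}
\max(w_0,B)<w\le w_0+B. \label{wb}
\end{equation}
The upper bound is the triangle inequality. For the lower bound, first
$w\ge W_2/2=(B^2+J^2/4)^{1/2}>B$. Second, tilting the spins of the two extremal
configurations by a small angle $\vartheta$ toward $\pm z$ gives
$w\ge w_0\cos^2\vartheta+B\sin\vartheta>w_0$.

\begin{theorem}\label{T1}
For bounded nonnegative couplings and every $\alpha>0$,
\[
\mu_{2n}^{1/2n}\sim\frac{wn}{e\ln n},\qquad
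-\ln\Phi([\omega,\infty))\sim\frac2w\,\omega\ln\omega .
\]
\end{theorem}

\begin{pf}
By monotonicity, $W_I\le w|I|$. Lemma~\ref{up} and Eq.~(\ref{max}), with
$\beta=1$ and then $\theta\to0$, give the upper bound on the moments.

For the lower bound take an odd $\ell=n/\ln n+O(1)$ and fix $\varepsilon>0$.
With probability at least $e^{-O(\ell)}$, every coupling in $\Lambda$ exceeds
$1-\varepsilon$ times its maximum. On this event, lower these couplings to
exactly that value and delete all others. This does not increase $\|L^nX_0\|$,
so Lemma~\ref{low} gives
\[
\mu_{2n}^{1/2}\ge[(1-\varepsilon)W_\ell]^n\,\ell^{-\ell}e^{-O(\ell)}
=\Big[\frac{(1-\varepsilon)wn}{e\ln n}\Big]^ne^{o(n)}.
\]
Let $\varepsilon\to0$ and apply Lemma~\ref{laws}(a).
\end{pf}

The theorem covers the pure chain and the bimodal random-bond and random-field
models of Ref.~\cite{Yuan}. The constant is the same for all concentrations
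$0<p<1$.

The NNN interaction is a singular perturbation. At $\alpha=0$ the pure chain
with $J=B$ has $\Delta_n=nB^2$ and a Gaussian spectrum \cite{FL}. For any
$\alpha>0$ the tail is far heavier, and $w$ stays above $\max(J,B)$ as
$\alpha\to0$. The recurrence gives $\mu_{2n}\le(4\max_{k\le n}\Delta_k)^n$, so
the growth $\Delta_n\propto n$ assumed in the Gaussian terminator fails for
every $\alpha>0$.

The value $K=J/2$ singled out in Ref.~\cite{Yuan} does appear here: $w_0$ is
independent of $K$ below it and grows linearly above it. This is a statement
about high frequencies and weak fields, whereas Ref.~\cite{Yuan} concerns the
main part of the line.

The same proof settles the mixed-field chain, with $K=0$ and uniform $J,B,h>0$.
\emph{There the moment law holds with $\beta=1$ and $\lambda=w/2$}, where $w$ is
the bandwidth per site of that chain. Two changes are needed.
\begin{itemize}
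\item In Lemma~\ref{up} each end advances in two enlarging steps. A move (i)
lifts the restriction $b=0$ at the end site. Only then can a move (ii) add a
site, on which the restriction holds again. Hence $|I|\le k/2+2$.
\item In Lemma~\ref{low}, alternate fields and NN bonds for $2(\ell-1)$ moves.
Then apply (iii) and later (i) at each site $i\le\ell-2$, in any of
$(2\ell-2)!/2^{\ell-1}$ orders. This reaches $X_\Lambda$ in $4(\ell-1)$ moves,
so $v(X_0)\ge\ell^{-2\ell}e^{-O(\ell)}$. Take $\ell=n/(2\ln n)+O(1)$.
\end{itemize}
The constant $\omega_0$ of Ref.~\cite{Cao}, defined by
$\mu_{2n}^{1/2n}\sim2\omega_0n/(e\ln n)$, therefore exists and equals $w/4$.

We return to Eq.~(\ref{H}) and consider the recurrants, first for box disorder.

\begin{theorem}\label{T2}
Let the bonds be uniform on $[0,J]$ or equal to $J$, and the fields uniform on
$[0,B]$ or equal to $B$, with at least one family random. For every $\alpha>0$,
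the recurrant law (\ref{R}) holds with $\Omega_n=wn/\ln n$.
\end{theorem}

\begin{pf}
Let $\omega=x\Omega_n$ with $\delta\le x\le2$. Isolate $\Lambda$ as in
Lemma~\ref{cut}, and give the remaining couplings in it their maximal values. By
Eq.~(\ref{w}), some odd $\ell=\omega/w+O(1)$ has $W'\ge\omega$.

Multiply the family used to isolate $\Lambda$ by $t\le1$. Then
$W'\le[B+t(1+\alpha)J]\ell$ if it is the bonds, and $W'\le(w_0+tB)\ell+O(1)$ if
it is the fields. By Eq.~(\ref{wb}), there is a fixed $t_0>0$ at which
$W'<\omega$ for large $n$. By continuity, $W'=\omega$ for some $t\in[t_0,1]$.
Since $\ell\ln\ell=nx+o(n)$, Lemma~\ref{cut} gives Eq.~(\ref{point}). Now apply
Theorem~\ref{T1} and Lemma~\ref{laws}(b).
\end{pf}

In the pure and bimodal chains $W'$ cannot be tuned continuously. For these we
prove a weaker statement, which still concerns the product of all the recurrants
and does not follow from the growth of the moments.

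\begin{theorem}\label{T3}
Fix $J>0$ and an irrational $\alpha>0$. For almost every $B>0$, the pure chain
and every nonnegative bimodal chain with maximal couplings $J,B$ satisfy
\[
0<\limsup_{n\to\infty}\frac{\ln n}{n}(\Delta_1\cdots\Delta_n)^{1/2n}\le\frac we .
\]
\end{theorem}

\begin{pf}
The upper bound follows from $F_n^2\le\mu_{2n}$. In a bimodal chain, the $O(n)$
couplings entering Eq.~(\ref{F}) are all maximal with probability $e^{-O(n)}$.
It therefore suffices to treat the pure chain.

Let $M(B)$ be $L$ with the amplitude of move (i) replaced by $1$ when it raises
$b_i$ and by $B^2$ when it lowers $b_i$. With $|b|=\sum b_i$,
\begin{equation}
(L^kX_0)_{a,b}=B^{|b|}\,(M(B)^kX_0)_{a,b}. \label{gauge}
\end{equation}

\emph{Eigenvectors of $M(0)$.} Let $S=\{0=i_1<\dots<i_\ell\}$ have $m_1$ gaps of
length one, no two of them consecutive, and $m_2$ gaps of length two, with no
other gaps. The bonds within $S$ form a path. Let $\mathcal S$ be the set of
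strings reachable from $X_0$ under $M(0)$ with $b$ supported in $S$. It has
$e^{O(\ell)}$ elements, and the supports of $b$ that occur are exactly the
initial segments of $S$. Since $b$ never decreases, paths from $X_0$ that end in
$\mathcal S$ stay in it, and $M(0)$ restricted to $\mathcal S$ is block
triangular.

The block of a given $b$ has constant row sum, equal to the total coupling of
the bonds with $b_i\ne b_j$. This sum is $2J+2K$ for the first site. It grows by
$2K$ across a gap of one and by $2J$ across a gap of two. The spectral radius is
therefore
\[
\omega_S=2J\,[\,m_2+1+\alpha(m_1+1)\,],
\]
and it has a nonnegative left eigenvector $y$ on $\mathcal S$.

Every string of $\mathcal S$ is reached in $O(\ell)$ moves. Indeed, each site is
raised at most once, and two uses of a bond can be deleted if neither of its
ends is raised between them. As in Eq.~(\ref{PF}), it follows that
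$y(X_0)\ge e^{-O(\ell\ln\ell)}\max y$. Normalizing $y(X_0)=1$, we get
\[
y\cdot M(0)^kX_0=\omega_S^k,\qquad\|y\|\le e^{O(\ell\ln\ell)}.
\]

\emph{A determinant.} Let $q$ be a continued-fraction denominator of $\alpha$.
Then $j\alpha$ is at distance at least $1/2q$ from the integers for $0<j<q$. Put
$n+1=q2^q$, and choose one $S$ for each pair with $0\le m_1<q$ and
$q\le m_2<q+2^q$. We obtain vectors $y_0,\dots,y_n$ of norm $e^{O(n)}$, whose
frequencies are at least $J/q$ apart. Define
\[
G(B)=\det\left[y_j\cdot M(B)^kX_0\right]_{j,k=0}^n,\qquad
\Gamma_n=(n/\ln n)^{n(n+1)/2}.
\]
The polynomial $G$ obeys three bounds.
\begin{enumerate}
\item $G(0)$ is a Vandermonde determinant, so
$|G(0)|\ge\prod_{k\le n}k!\,(J/q)^k\ge e^{-O(n^2)}\Gamma_n$.
\item For complex $|B|\le\rho$, each entry is bounded in modulus by its value at
$B=\rho$. By Eq.~(\ref{gauge}) and Theorem~\ref{T1}, this is at most
$e^{O(n)}(n/\ln n)^k$. Hence $|G(B)|\le e^{O(n^2)}\Gamma_n$.
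\item For fixed $B>0$, column operations replace each $k$th power by the monic
orthogonal polynomial of degree $k$. By Eq.~(\ref{gauge}),
$|G(B)|\le e^{O(n^2)}\prod_{k\le n}F_k$.
\end{enumerate}

We apply Cartan's minimum modulus theorem \cite{Levin} to $f=G/G(0)$. It states
that if $f$ is holomorphic with $f(0)=1$ and $|f|\le e^A$ on $|z|\le2eR$, then
for $0<\eta<1$ one has $\ln|f|\ge-[2+\ln(3e/2\eta)]A$ on $|z|\le R$, outside
discs of total radius at most $4\eta R$. Here $A=O(n^2)$.

The set of $B\in(0,R)$ that lie in these discs for all large $q$ has measure at
most $8\eta R$. For every other $B$ in $(0,R)$, we have
$\prod_{k\le n}F_k\ge e^{-O(n^2)}\Gamma_n$ for infinitely many $n$. This
excludes $F_k^{1/k}=o(k/\ln k)$. Let $\eta\to0$ and then $R\to\infty$.
\end{pf}

\section{Dynamics for Gaussian disorder\label{gauss}}

In the random-bond model the $J_i$ are Gaussian with standard deviation
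$\sigma_J>0$, and the field is a positive constant. In the random-field model
the $B_i$ are Gaussian with standard deviation $\sigma_B>0$, and $J_i$ is a
positive constant. The means are arbitrary. Couplings of both signs now occur,
but Lemma~\ref{cut} needs positivity only at the assigned point.

\begin{theorem}\label{T4}
For every $\alpha>0$, both laws hold with $\Omega_n=\kappa n/\sqrt{\ln n}$,
where
\[
\kappa=\begin{cases}
\sigma_J\sqrt{\max(1,\ \frac12+\alpha+\alpha^2)}&\text{for random bonds},\\
\sigma_B&\text{for random fields}.
\end{cases}
\]
In particular, $-\ln\Phi([\omega,\infty))\sim(2/\kappa)\,\omega\sqrt{\ln\omega}$,
and along a set of density one
\[
\Delta_n\sim\frac{\pi^2\kappa^2}{16}\,\frac{n^2}{\ln n}.
\]
\end{theorem}

\begin{pf}
Write $\sigma$ for $\sigma_J$ or $\sigma_B$. For bonds, let $u$ be the pattern
in Eq.~(\ref{pat}) with the larger mean square. For fields, let $u_i=1$. In both
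cases $\sigma^2\sum u_i^2=\kappa^2\ell+O(1)$ on a segment of $\ell$ sites.

\emph{Upper bound.} Let $|I|=\ell$ and let $g\in\mathbb R^\ell$ be the
standardized Gaussian variables indexed by $I$. The means and the constant
family contribute $O(\ell)$ to $W_I$. The fluctuating part of $H_I$ has
bandwidth $\sigma\sum|g_i|$ for fields, while for bonds its energy differences
are given by Eq.~(\ref{u}). The Cauchy--Schwarz inequality yields
$W_I\le\kappa\sqrt{\ell+c}\,|g|+c\ell$ with a constant $c$. For $\theta>0$,
therefore,
\[
W_I^n\le\left[(1+\theta)\kappa\sqrt{\ell+c}\,|g|\right]^n
+\left[(1+\theta^{-1})c\ell\right]^n .
\]
The Gaussian moments satisfy
\[
\overline{|g|^{2n}}=\prod_{j=0}^{n-1}(\ell+2j)\le2^nn!\binom{n+\ell}{\ell}
\le2^nn!\,(1+\theta)^{n+\ell}\theta^{-\ell}.
\]
In Lemma~\ref{up}, bound the maximum by the sum over the $k+2$ intervals, and
take the root mean square using Minkowski's inequality. By Eq.~(\ref{max}) with
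$\beta=1$, the second term of $W_I^n$ contributes $[O(n/\ln n)]^n$, which is
negligible. For the first term use $\beta=\frac12$. Letting $\theta\to0$ gives
\[
\mu_{2n}^{1/2n}\le(1+o(1))\,\kappa\sqrt{\frac{2n}{e}}\sqrt{\frac{n}{2e\ln n}}
=(1+o(1))\frac{\Omega_n}{e}.
\]

\emph{Lower bound.} Let $\omega=x\Omega_n$ with $\delta\le x\le2$, and take an
odd $\ell=nx/(2\ln n)+O(1)$. Isolate $\Lambda$ as in Lemma~\ref{cut}, and assign
the values $tu_i$, with $t\ge1$, to the remaining random couplings in it.

At $t=1$ we have $W'=O(\ell)<\omega$ for large $n$. For all $t$ we have
$W'\ge t\sum u_i^2$. For bonds this follows by using the configurations
$\tau,\tau'$ behind Eq.~(\ref{pat}) as trial states. For fields it follows from
the two states polarized along $\pm z$. By continuity, $W'=\omega$ at some
$t\le\omega/\sum u_i^2=O(\sqrt{\ln n})$. At this point $R\ell=o(n)$, and
\[
\ell\ln\ell=\frac{nx}{2}+o(n),\qquad
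|g|^2\le\frac{t^2\sum u_i^2}{\sigma^2}+O(t\ell)
\le\frac{\omega^2}{\kappa^2\ell}+o(n)=2nx+o(n).
\]
Lemma~\ref{cut} now gives Eq.~(\ref{point}), and Lemma~\ref{laws}(b) completes
the proof.
\end{pf}

The growth in Theorem~\ref{T4} exceeds the limit for bounded couplings by a
factor $\sqrt{\ln n}$ in $\mu_{2n}^{1/2n}$. It is produced by rare segments of
about $n/(2\ln n)$ sites whose random couplings are of order $\sqrt{\ln n}$.
This is why the means and the constant family drop out of $\kappa$.

For random bonds, $\kappa$ is independent of the NNN coupling up to
\[
\alpha_c=\frac{\sqrt3-1}{2}\approx0.366
\]
and increases beyond it. At $\alpha_c$ the optimal pattern of bonds changes from
uniform to alternating. For random fields, $\kappa$ is the same for all
$\alpha>0$.

\section{Conclusions\label{end}}

We have determined the exact high-frequency decay of the infinite-temperature
spectrum of the RTIM with NNN interactions. For bounded nonnegative couplings it
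is fixed by the bandwidth per site $w$, that is, by the ground-state energy
densities of $H$ and $-H$ at the largest couplings. For Gaussian disorder it
follows a different law with the explicit constant $\kappa$. The recurrants grow
as $(\pi wn/4\ln n)^2$ for box disorder and as $(\pi\kappa n/4)^2/\ln n$ for
Gaussian disorder. In all these models, an arbitrarily weak NNN interaction
rules out the growth $\Delta_n\propto n$.

The results are asymptotic. They do not determine the central peak, and they do
not imply that a Gaussian terminator is inaccurate at moderate frequencies. Two
questions about the recurrants remain open: whether the exceptional set of
density zero can be removed, and whether Eq.~(\ref{R}) holds in the pure and
bimodal chains, where we have proved only Theorem~\ref{T3}.

\end{document}
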